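\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Sr}{\mathsf{S}}
\newcommand{\vac}{\ket{\bot}}

\begin{document}
\title{Quantum-enhanced reinforcement learning for arbitrary agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent access to an environment can shorten the time an agent needs to learn. The known generic constructions search for rare events, and therefore restrict the agent, the environment, or both. Here we give a construction for every classical agent and every stochastic, strictly epochal environment that is accessible through an amplitude oracle. It reproduces the whole history of $T$ classical epochs, up to error $\delta$, from $O(\sqrt{T(L+\ln(1/\delta))})$ coherent epochs. The parameter $L$ is the description length of the environment in any chosen family of models. No luck-favoring assumption is needed, and the numbers of actions and percepts do not otherwise enter. We prove that the scaling $\sqrt{TL}$ is optimal. As an application, we lower the number of coherent episodes known to suffice for learning a Markov decision process without a generative model.
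\end{abstract}
\maketitle

\textit{Introduction.--}
Reinforcement learning (RL) agents improve by trial and error, and the number of trials is often their main cost \cite{SB}. Dunjko, Taylor and Briegel showed that coherent access to the environment can reduce this cost quadratically \cite{DTB}. Their agent finds a rewarded action sequence by Grover search and trains a classical agent on it. Their theorem requires a deterministic environment and a \emph{luck-favoring} setting, in which early rewards lead to better behavior later. They indicated extensions to some stochastic environments, and left for future work the details of the case where the right action depends on random percepts.

The strongest generic result for RL that we know of since then is that of Hamann and W\"olk \cite{HW}, demonstrated experimentally in \cite{Saggio}. If an agent learns in $T$ epochs, of which $J$ are rewarded, its quantum version learns in $O(\sqrt{TJ})$ epochs. The environment must again be deterministic, and the agent may learn only from rewarded epochs. In query complexity, Lin and Lin \cite{LL} and Beigi and Taghavi \cite{BT} obtain $O(\sqrt{TJ})$ for any algorithm that makes $T$ queries to a fixed string and guesses all but $J$ of the answers; see also \cite{Kothari}.

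These methods need most outcomes to be foreseeable. A single fair coin among the percepts already makes half of all guesses wrong. Speed-ups in stochastic settings have therefore been designed one problem at a time: for distinguishing two distributions \cite{Belovs}, for bandits \cite{Wan}, and for Markov decision processes with \cite{Wang,ADL,Doriguello} and without \cite{Zhong} a generative model. Specially constructed environments even allow exponential separations \cite{DLWT}. Related savings occur when many copies of one gate or state are produced from fewer black-box calls \cite{Dur,CYH,Hamoudi}.

In this work we show that an agent need not foresee the outcomes. It is enough that their \emph{probabilities} can be learned. This gives one quadratic speed-up for all agents in stochastic epochal environments, and the speed-up is optimal.

\textit{Framework.--}
As in \cite{DTB}, an agent $A$ exchanges actions and percepts with a strictly epochal environment $E$, which is reset every $M$ steps. Percepts include rewards. Within an epoch, $E$ may be stochastic and may depend on everything that has happened since the reset.

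The behavior of the agent in one epoch is a \emph{plan} $\pi$, which assigns the next action to the percepts seen so far. The \emph{outcome} $x\in\X$ of the epoch is its percept sequence. Both range over finite sets, and $E$ is specified by the outcome distributions $p_\pi$. Once its random seed is fixed, any classical agent is a map $h\mapsto\pi(h)$ from the \emph{history} $h=(x_1,\dots,x_t)$ of earlier outcomes to the next plan.

Quantum access is given by a unitary $U_E=\sum_\pi\ket\pi\bra\pi\otimes U_\pi$ with
\begin{equation}
U_\pi\ket0=\sum_{x\in\X}\sqrt{p_\pi(x)}\,\ket x .
\label{oracle}
\end{equation}
Nothing is assumed about the action of $U_\pi$ on other states. An \emph{oracle epoch} is one use of $U_E$ or $U_E^\dagger$, possibly controlled by a qubit. The reversible deterministic environments and the stochastic oracles of \cite{DTB} have this form, with fixed action sequences as plans. So do $M$ consecutive calls to the transition oracles of \cite{Zhong}. The agent $A$ may use any plan that the oracle accepts (see the Appendix).

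We follow \cite{DTB} in counting interactions rather than internal computation. We also use its sporadic tester: an untested coherent period is followed by classical interaction, on which performance is measured.

\textit{A generic quantum improvement.--}
Let $d(p,q)=1-\sum_x\sqrt{p(x)q(x)}$ be the squared Hellinger distance, and let $d(E,E')=\max_\pi d(p_\pi,p'_\pi)$. Choose any finite or countable family of model environments $E_j$, with positive weights $w_j$ that sum to one. We define the \emph{description length} of $E$ as
\begin{equation}
L_T(E)=\min_j\big[\ln(1/w_j)+T\,d(E,E_j)\big].
\label{length}
\end{equation}
This is a form of the index of resolvability \cite{BC}. If $E$ is one of $m$ equally weighted candidates, then $L_T(E)\le\ln m$. The true environment need not belong to the family.

\begin{theorem}\label{main}
Fix a weighted family of models. For every classical agent $A$, every $T\geq1$, $L\ge1$ and $0<\delta\le1/2$, there is a quantum agent $A^q$ which uses
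\begin{equation}
Q=O\Big(\sqrt{T\,\big(L+\ln(1/\delta)\big)}\Big)
\label{bound}
\end{equation}
oracle epochs and has the following property. In every environment with $L_T(E)\le L$, it outputs a seed and a history whose joint distribution is within total variation distance $\delta$ of that generated by $A$ in $T$ epochs with $E$. The implied constant is universal.
\end{theorem}

The quantum agent loads this seed and history into a copy of $A$ and lets the copy take over. The environment retains nothing between epochs. Hence the entire subsequent interaction is distributed, up to $\delta$, as if $A$ had been trained for $T$ epochs, and every figure of merit in $[0,1]$ has the same expectation up to $\delta$. At fixed error, $Q$ coherent epochs are thus worth $\Omega(Q^2/L)$ classical ones. Because the copy receives a correctly distributed history, it does not matter how $A$ would respond to an unusually lucky one.

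The construction has four steps; the full proof is in the Appendix.

Step 1: $A^q$ draws the seed of $A$. From the models it forms a \emph{predictor}, which assigns to each history $h$ a forecast $q_h$ of the next outcome distribution $p_h:=p_{\pi(h)}$.

Step 2: to each history, $A^q$ attaches an auxiliary space, coupled with strength $\alpha$, in which amplitude passes repeatedly through the oracle. In its stationary state this loop corrects the forecast amplitudes $\sqrt{q_h}$ exactly to $\sqrt{p_h}$. The squared norm held in the loop is only $O(\alpha+d(p_h,q_h)/\alpha)$. A unitary with such a stationary state is a transducer in the sense of Belovs, Jeffery and Yolcu \cite{BJY}.

Step 3: the loops of all $T$ epochs are placed in series, and each oracle call serves all of them in superposition. The forecast errors add up to $O(L)$ on average. The total squared norm is then $O(\alpha T+L/\alpha)$, which is $O(\sqrt{TL})$ for $\alpha=\sqrt{L/T}$.

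Step 4: $A^q$ runs the device from empty loops, filters out the transient, and measures a history. The standard way of running a transducer would cost a factor $1/\delta^2$. We obtain Eq.~(\ref{bound}) by bounding the response of the device at complex frequencies.

\textit{Limits of generic improvements.--}
The bound improves on $T$ only if $T$ is large compared with $L$. This is unavoidable, even for a quantum agent that only has to match the final performance of $A$.

\begin{theorem}\label{lower}
For all integers $\ell\ge1$ and $T\ge8\ell$, there are $2^\ell$ environments, with oracles of the form (\ref{oracle}), and a score of the learned plan in $[0,1]$, such that the following holds. A classical agent attains expected score at least $7/8$ in each environment after $T$ epochs. Any quantum agent that attains $3/4$ in each of them needs at least $\sqrt{T\ell}/46$ oracle epochs.
\end{theorem}

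For fixed $\delta\le1/8$, the worst-case cost of replacing $T$ classical epochs is therefore $\Theta(\min\{T,\sqrt{TL}\})$.

\textit{Applications.--}
Suppose the outcome distributions depend on $k$ bounded real parameters, and are Lipschitz in total variation. A grid of models gives $L=O(k\ln T)$. Any classical guarantee of $C/\epsilon^2$ epochs then becomes a quantum guarantee of $\tilde O(\sqrt{kC}/\epsilon)$ epochs, where $\tilde O$ hides logarithms. Partial observability, multiple rewards, and right actions that depend on random percepts need no separate treatment. This covers the case left open in \cite{DTB}.

For a Markov decision process with states $\mathcal S$, actions $\mathcal A$ and horizon $M$, we obtain an $\epsilon$-optimal policy from
\begin{equation}
\tilde O\big(|\mathcal S|^{3/2}|\mathcal A|M^2/\epsilon\big)
\label{mdp}
\end{equation}
oracle epochs. The regret bound of Zhong \textit{et al.} \cite{Zhong} gives $\tilde O(|\mathcal S|^2|\mathcal A|M^3/\epsilon)$ episodes for this task, which is larger by a factor $M\sqrt{|\mathcal S|}$. We use the same transition oracles, although our agent holds its policy in superposition and we do not bound its regret. The smaller bounds in \cite{Wang,ADL,Doriguello} rely on a generative model, which lets the agent start from any state it likes.

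The construction also works without a family of models. If outcomes can be guessed with at most $J$ mistakes, it needs $O(\sqrt{T(J+\ln(1/\delta))})$ oracle epochs. This recovers the search step of \cite{DTB} and, for fixed budgets $T$ and $J$, the scaling of \cite{HW,LL,BT}.

Finally, let $E$ be drawn from a prior, and let $I$ be the mutual information between $E$ and the interaction of $A$ with it. Then $O(1+\sqrt{TI})$ oracle epochs suffice at constant average error. In this version only the information that $A$ actually acquires is paid for.

\textit{Conclusions.--}
A quadratic improvement in learning efficiency is available to every agent in a stochastic epochal environment. Its optimal cost is the geometric mean of the classical learning time and the description length of the environment. Our result concerns interactions only: evaluating the predictor can be expensive, and we have not optimized the constants. It also relies on Eq.~(\ref{oracle}), so it does not cover noisy oracles, or oracles that leave unmodeled states entangled with the outcome. Extending it to such oracles, and to regret during the coherent period, remains open.

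\onecolumngrid
\section*{Appendix}
This Appendix contains the proofs. Section~\ref{s:setting} fixes notation and introduces predictable settings, the property on which the speed-up rests. Section~\ref{s:loops} builds the loops. Section~\ref{s:agent} turns them into a quantum agent and proves Theorem~\ref{main} in a more general form. Section~\ref{s:lower} proves Theorem~\ref{lower}, and Section~\ref{s:general} derives the remaining claims of the main text.

\section{Oracles and predictable settings}\label{s:setting}

\subsection{Conventions}
Suppose each step of $E$ is available as a unitary which appends $\sum_s\sqrt{P(s\,|\,\text{past},a)}\ket s$ to the registers of the running epoch. The agent can compute each action from $\pi$ and the earlier percepts, and uncompute the actions at the end. This realizes Eq.~(\ref{oracle}) for all plans in $M$ steps. If the oracle accepts only fixed action sequences, our results apply to agents which use such plans. In a deterministic environment, any other agent can be brought to this form with $T$ replaced by $MT$, since each trial reveals at least one further percept.

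From now on the seed of $A$ is fixed; the quantum agent draws it classically. We take $0\in\X$, and we call every string $h\in\X^t$ with $t\le T$ a history, even if it has probability zero. Where $\pi(h)$ is undefined, it is extended arbitrarily. Given a predictor $(q_h)$, we write
\[
\psi_h=\sum_x\sqrt{p_h(x)}\ket x,\qquad \phi_h=\sum_x\sqrt{q_h(x)}\ket x,\qquad
d(p_h,q_h)=1-\ip{\phi_h}{\psi_h}=\tfrac12\|\psi_h-\phi_h\|^2 .
\]
Our goal is to prepare the history state
\[
\Psi=\sum_{h\in\X^T}\sqrt{P(h)}\ket h,\qquad P(x_1\dots x_t)=\prod_{i=1}^{t}p_{x_1\dots x_{i-1}}(x_i).
\]

\begin{definition}\label{def}
Given an agent, a predictor and $T$, an environment is \emph{$L$-predictable} if there is a function $V\ge1$ on histories such that $V(\emptyset)\le e^L$ and, for all $h$ with $|h|<T$,
\begin{equation}
\max_xV(hx)\le4V(h),\qquad
\sum_xp_h(x)V(hx)\le\Big(1-\frac{d(p_h,q_h)}4+\frac LT\Big)V(h).
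\label{drift}
\end{equation}
\end{definition}

One can view $\ln V$ as a budget which poor forecasts use up. The function $V$ may depend on $E$, as it appears only in the analysis.

\subsection{Prediction from a family of models}
We use the soft-Bayes rule of \cite{SoftBayes} with learning rate $1/2$. Let $p^j_h$ be the outcome distribution of $E_j$ under the plan $\pi(h)$, and set
\begin{equation}
w_j(\emptyset)=w_j,\qquad q_h=\sum_jw_j(h)\,p^j_h,\qquad
w_j(hx)=w_j(h)\,\frac{p^j_h(x)+q_h(x)}{2q_h(x)} .
\label{soft}
\end{equation}
If $q_h(x)=0$, the weights are left unchanged. They always remain positive and sum to one. In contrast to Bayes' rule, one outcome can at most halve a weight, which gives the first condition in Eq.~(\ref{drift}).

\begin{lemma}\label{l:models}
For the predictor (\ref{soft}), every environment with $L_T(E)\le L$ is $11L$-predictable.
\end{lemma}
\begin{proof}
Let $j$ attain the minimum in Eq.~(\ref{length}), and put $V(h)=1/w_j(h)$. Then $V\ge1$ and $V(\emptyset)\le e^L$. Fix $h$ and write $p=p_h$, $p'=p^j_h$ and $q=q_h$. We have $V(hx)/V(h)=1+r(x)$, where $r=(q-p')/(q+p')\in[-1,1]$. Where $q$ vanishes, so does $p'$, and we set $r=0$.

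Let $D=\sum_x(p'+q)r^2$. Writing $p'=\frac12(p'+q)-\frac12(q-p')$ gives $\sum_xp'r=-D/2$. Also $\sum_xp'r^2\le D$, and $(\sqrt{p'}+\sqrt q)^2\ge p'+q$ gives $D\ge2d(p',q)$. Put $\Delta=\sqrt p-\sqrt{p'}$, so that $\|\Delta\|^2=2d(p,p')$. By the Cauchy--Schwarz inequality,
\[
\sum_xp\,r\le-\frac D2+2\|\Delta\|\sqrt D+\|\Delta\|^2\le-\frac D4+5\|\Delta\|^2\le-\frac{d(p',q)}2+10\,d(p,p').
\]
Since $d(p,q)\le2d(p',q)+2d(p,p')$ and $d(p,p')\le L/T$, this is at most $-d(p,q)/4+11L/T$.
\end{proof}

\subsection{Prediction by guessing}
\begin{lemma}\label{l:guess}
Suppose the agent guesses an outcome $\hat x(h)$ before each epoch and stops after $J$ wrong guesses. Let $q_h$ be the point mass at $\hat x(h)$. Then every environment is $J$-predictable.
\end{lemma}
\begin{proof}
After stopping, let the agent use an idle plan with $U_\pi=1$, realized by switching the control off, and let it guess the certain outcome $0$. Put $V(h)=2^{\max\{J-m(h),0\}}$, where $m(h)$ counts the wrong guesses in $h$. Then $V$ never increases. If $m(h)\ge J$, then $d(p_h,q_h)=0$ and Eq.~(\ref{drift}) holds. Otherwise the mean of $V(hx)/V(h)$ is $1-\frac12(1-p_h(\hat x))\le1-\frac12(1-\sqrt{p_h(\hat x)})=1-\frac12d(p_h,q_h)$.
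\end{proof}

\section{Loops that correct a forecast}\label{s:loops}

\subsection{A single epoch}
Fix $0<\alpha\le1$ and a history $h$. We drop the index $h$ and write $d=1-\ip\phi\psi\in[0,1]$. The loop space is $\CC^\X\oplus\CC\vac$, where $\vac$ is an additional basis state. On it we use the reflection
\begin{equation}
O=1-\ket n\bra n,\qquad n=\vac-\psi,\qquad\|n\|^2=2 .
\label{refl}
\end{equation}
It equals the exchange of $\vac$ and $\ket0$, conjugated by $U_\pi\oplus1$. It therefore costs two oracle epochs.

We next define a coupling which does not depend on $\psi$. For $\xi,\mu\in\CC$ and $\tau\in\CC^\X$, consider the loop vectors
\[
f=\tau-\xi\phi+(\xi-\ip\phi\tau)\vac,\qquad
g=\xi\vac-\tau+\mu(\phi+\vac),\qquad
v^\pm=\frac{f\pm\alpha g}{2\sqrt\alpha}.
\]

\begin{lemma}\label{l:W}
There is a unitary $W$ on $\CC^\X\oplus(\CC^\X\oplus\CC\vac)$, depending only on $\phi$ and $\alpha$, such that $W(\xi\ket0\oplus v^-)=\tau\oplus v^+$ for all $\xi,\mu,\tau$.
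\end{lemma}
\begin{proof}
The vector $f$ is orthogonal to $\phi+\vac$. With $y=\ip\phi\tau$, it follows that $\ip fg=|\xi|^2-\|\tau\|^2+(\bar\xi y-\bar y\xi)$, and the last term is imaginary. Hence $\|v^+\|^2-\|v^-\|^2=\operatorname{Re}\ip fg=|\xi|^2-\|\tau\|^2$. So $\xi\ket0\oplus v^-$ and $\tau\oplus v^+$ are linear functions of $(\xi,\mu,\tau)$ with equal norms. Mapping the first to the second is a well-defined isometry between subspaces, and it extends to a unitary.
\end{proof}

We now find the stationary state when each round trip multiplies the loop by a complex number $z$. The desired output arises at $z=1$. Nearby values of $z$ will be used to control the transient.

\begin{lemma}\label{l:loop}
Let $u=(1-z)/[\alpha(1+z)]$ and assume $|u|\le1/60$. Define
\begin{equation}
\rho=\frac{2\alpha^2u(1+u)}{(2-d)(1-\alpha^2u^2)},\qquad
\kappa=\frac{2}{2+2u+ud+(1+2u)\rho},\qquad
\tau(z)=\psi+(\kappa-1)(\psi-\phi)-\rho\kappa\,\phi .
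\label{tau}
\end{equation}
Then $|\kappa-1|\le1/20$ and $|\rho\kappa|\le\alpha^2/20$, and there is a loop vector $v(z)$ with
\begin{equation}
W\big(\ket0\oplus zOv(z)\big)=\tau(z)\oplus v(z).
\label{stat}
\end{equation}
Moreover, $\tau(1)=\psi$ and $\|v(1)\|^2\le\alpha/2+3d/(4\alpha)$.
\end{lemma}
\begin{proof}
We have $|\rho|\le2\alpha^2|u|/(1-|u|)\le2\alpha^2/59$. Thus $|\kappa^{-1}-1|\le\frac1{40}+\frac{31}{30}\cdot\frac1{59}<\frac1{21}$, which gives both bounds.

Write $\tau=\tau(z)=\kappa\psi+\beta\phi$, where $\beta=1-(1+\rho)\kappa$. Choose $\xi=1$ and $\mu=(1+u)\beta-u$. We claim that
\begin{equation}
g-uf=(1+u)\kappa\,n,\qquad \ip nf=\alpha^2u\,\ip ng .
\label{two}
\end{equation}
The part of $g-uf$ in $\CC^\X$ is $-(1+u)\tau+(\mu+u)\phi=-(1+u)\kappa\psi$. Since $\ip\phi\tau=(1-d)\kappa+\beta$, its coefficient of $\vac$ is
\[
1+\mu-u(1-\ip\phi\tau)=2-(1+2u)(1+\rho)\kappa+u(1-d)\kappa=(1+u)\kappa,
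\]
by the definition of $\kappa$. This proves the first identity. Next, $\ip nf=(2-d)(1-\kappa-\beta)=(2-d)\rho\kappa$, and the first identity gives $\ip ng=u\ip nf+2(1+u)\kappa$. The second identity now follows from the definition of $\rho$.

Consider the components orthogonal to $n$, on which $O=1$. There Eq.~(\ref{two}) gives $g=uf$, so $v^-=\frac{1-\alpha u}{1+\alpha u}v^+=zv^+$. Along $n$ we have $O=-1$ and $f=\alpha^2ug$, so $v^-=\frac{\alpha u-1}{\alpha u+1}v^+=-zv^+$. Hence $v^-=zOv^+$, and Lemma~\ref{l:W} gives Eq.~(\ref{stat}) with $v(z)=v^+$.

At $z=1$ we have $u=\rho=\mu=0$ and $\kappa=1$. Then $\tau=\psi$, and $f=\psi-\phi+d\vac$ is orthogonal to $g=n$. Therefore $\|v(1)\|^2=(2d+d^2+2\alpha^2)/(4\alpha)$.
\end{proof}

\subsection{All epochs in series}
Let $\HH=(\CC^\X)^{\otimes T}$, and let $\KK=\bigoplus_{|h|<T}\KK_h$ contain one loop space for each history. The subspace $\HH_h=\operatorname{span}\{\ket{hx0\dots0}:x\in\X\}$ of $\HH$ is a copy of $\CC^\X$. Let $W_h$ act on $\HH_h\oplus\KK_h$ as the unitary of Lemma~\ref{l:W} for $\phi_h$, and as the identity elsewhere. Histories of equal length have mutually orthogonal subspaces $\HH_h\oplus\KK_h$. One \emph{round} is the following unitary on $\HH\oplus\KK$:
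\[
\Sr=W^{(T-1)}\cdots W^{(0)}\Big(1_\HH\oplus\bigoplus_hO_h\Big),\qquad W^{(t)}=\prod_{|h|=t}W_h .
\]
The $W_h$ do not involve the environment. All the $O_h$ are applied together: the agent computes $\pi(h)$ into the plan register, applies Eq.~(\ref{refl}) controlled on being in $\KK$, and uncomputes $\pi(h)$. A round thus costs two oracle epochs, whatever the value of $T$.

For $|u|\le1/60$, define amplitudes $c_\emptyset=1$ and $c_{hx}=c_h\ip x{\tau_h(z)}$, and put
\[
G(z)=\sum_{|h|=T}c_h\ket h,\qquad \mathbf v(z)=\bigoplus_{|h|<T}c_hv_h(z),\qquad \ket{\mathbf 0}=\ket{0\dots0}.
\]
Then
\begin{equation}
\Sr\big(\ket{\mathbf 0}\oplus z\mathbf v(z)\big)=G(z)\oplus\mathbf v(z),\qquad G(1)=\Psi .
\label{global}
\end{equation}
To see this, suppose the part in $\HH$ just before $W^{(t)}$ is $\sum_{|h|=t}c_h\ket{h0\dots0}$, as it is for $t=0$. For $|h|=t$, the part in $\HH_h\oplus\KK_h$ is then $c_h(\ket0\oplus zO_hv_h(z))$. By Eq.~(\ref{stat}), $W_h$ maps it to $c_h(\tau_h(z)\oplus v_h(z))$, which completes the induction.

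Write $\Sr$ in blocks $\Sr_{ab}$, where the index $1$ refers to $\HH$ and the index $2$ to $\KK$. Define
\[
G_0=\Sr_{11}\ket{\mathbf 0},\qquad G_k=\Sr_{12}\Sr_{22}^{k-1}\Sr_{21}\ket{\mathbf 0}\quad(k\ge1),\qquad G_k=0\quad(k<0).
\]
The vector $G_k$ is the output which appears $k$ rounds after the input.

\begin{lemma}\label{l:disc}
The rational function $G$ has no pole in $|z|\le1$, and satisfies $\|G(z)\|\le1$ there. For $|z|<1$ it equals $\sum_{k\ge0}z^kG_k$.
\end{lemma}
\begin{proof}
For $|z|<1$, the equation $\Sr(\ket{\mathbf 0}\oplus z\mathbf v)=F\oplus\mathbf v$ has the unique solution $\mathbf v=(1-z\Sr_{22})^{-1}\Sr_{21}\ket{\mathbf 0}$, $F=\sum_kz^kG_k$. Unitarity gives $\|F\|^2=1-(1-|z|^2)\|\mathbf v\|^2\le1$. Both $F$ and $G$ are rational in $z$. By Eq.~(\ref{global}) they agree on the nonempty open set $\{|z|<1,\ |u|<1/60\}$, so they are the same function. A rational function that is bounded in the open disc has no pole on its boundary.
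\end{proof}

\section{The quantum agent in predictable settings}\label{s:agent}
Let $E$ be $L$-predictable with $L\ge1$, let $0<\delta\le1/2$, and put $\Lambda=L+\ln(1/\delta)$. If $\Lambda>T$, the agent prepares $\Psi$ directly with $T\le\sqrt{T\Lambda}$ oracle epochs. We may therefore assume $\Lambda\le T$, and we set
\[
\alpha=\sqrt{\Lambda/T},\qquad\eta=\alpha/60,\qquad
\mathcal R=\{e^{\sigma+i\theta}:\ 0\le\sigma\le\eta,\ |\theta|\le\eta\}.
\]

\subsection{The response outside the unit disc}
For $z\ne1$ the device generates a distorted process, which can reach histories that are impossible in $E$. This is why Definition~\ref{def} refers to all strings.

\begin{lemma}\label{l:growth}
The function $G$ has no pole in $\mathcal R$, and $\|G(z)\|\le e^\Lambda$ there.
\end{lemma}
\begin{proof}
For $z=e^\zeta\in\mathcal R$ we have $\alpha|u|=|\tanh(\zeta/2)|\le\tan(\eta/\sqrt2)\le\eta$. Thus Lemma~\ref{l:loop} applies to every history, and there is no pole.

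Fix $h$, drop it as an index, and write $\sqrt{V(hx)/V(h)}=1+b(x)$. Put $\nu^2=\sum_xp\,b^2$. By Eq.~(\ref{drift}), $|b|\le1$ and
\[
\sum_xp\,b\le-\frac d8+\frac L{2T}-\frac{\nu^2}2 .
\]
The vector $\Delta=(\kappa-1)(\psi-\phi)$ satisfies $|\ip\psi\Delta|\le d/20$ and $\|\Delta\|^2\le d/200$. Using the Cauchy--Schwarz inequality and then $2\nu\|\Delta\|\le\nu^2/2+2\|\Delta\|^2$, we get
\begin{align*}
\sum_x(1+b(x))\,|\ip x{\psi+\Delta}|^2
&\le\Big(1+\frac d{10}+\|\Delta\|^2\Big)+\Big(\sum_xp\,b+2\nu\|\Delta\|+\|\Delta\|^2\Big)\\
&\le1+\frac L{2T}+\frac d{10}-\frac d8+4\|\Delta\|^2\ \le\ 1+\frac L{2T}.
\end{align*}
Now $\tau=\psi+\Delta-\rho\kappa\phi$. The triangle inequality for the norm with weights $1+b\in(0,2]$ gives
\[
\sum_x(1+b(x))\,|\ip x\tau|^2\le\Big(e^{L/(4T)}+\frac{\sqrt2\,\alpha^2}{20}\Big)^2\le e^{L/(2T)+\alpha^2}.
\]
Hence $\sum_{|h|=t}|c_h|^2\sqrt{V(h)}$ grows by at most this factor when $t$ increases by one. At $t=0$ it is at most $e^{L/2}$. Since $V\ge1$, we conclude that $\|G(z)\|^2\le e^{L+\alpha^2T}\le e^{2\Lambda}$.
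\end{proof}

\subsection{Removing the transient}
Weighted combinations of finite runs have been used before to implement transducers accurately; see \cite{An} and references therein. We use a binomial window, as in Euler summation, and bound its error with Lemma~\ref{l:growth}. Put
\[
B=\lceil30\Lambda/\eta^2\rceil,\qquad N=\lceil2B\eta\rceil=O(\sqrt{T\Lambda}).
\]
Let $Y$ be the sum of $2B$ independent uniform variables in $\{\pm\frac12\}$. Let $Z$ be independent of $Y$ and uniform on $\{0,\dots,N-1\}$. The random cutoff $K=2N+Y-Z$ is an integer.

\begin{lemma}\label{l:filter}
$\big\|\sum_{k\ge0}\Pr(K\ge k)\,G_k-\Psi\big\|\le2e^{-2\Lambda}$.
\end{lemma}
\begin{proof}
For every integer $m$, the coefficient of $z^m$ in the expansion of $G(z)/(1-z)$ at $0$ is $\sum_{k\le m}G_k$. Averaging Cauchy's formula over $m=K$ gives
\[
\sum_{k\ge0}\Pr(K\ge k)\,G_k=\frac1{2\pi i}\oint_{|z|=1/2}\frac{G(z)\,\Ex[z^{-K}]}{1-z}\,\frac{dz}z .
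\]
Move the contour to the boundary $\Gamma$ of $\{|z|\le1\}\cup\mathcal R$. By Lemmas~\ref{l:disc} and~\ref{l:growth}, the only pole crossed is $z=1$, with residue $-G(1)=-\Psi$. The vector to be bounded is therefore the same integral taken over $\Gamma$.

Write $z=e^\zeta$ on $\Gamma$, with $\zeta=\sigma+i\theta$, $0\le\sigma\le\eta$ and $|\theta|\le\pi$. We have $\Ex[z^{-Y}]=\cosh^{2B}(\zeta/2)$ and
\[
|\cosh(\zeta/2)|^2=1+\sinh^2(\sigma/2)-\sin^2(\theta/2)\le e^{\sigma^2-\theta^2/\pi^2}.
\]
Since $2N-Z\ge N\ge2B\eta$,
\[
|\Ex[z^{-K}]|\le e^{-B\eta\sigma-B\theta^2/\pi^2}\le e^{-3\Lambda(\sigma/\eta+\theta^2/\eta^2)} .
\]
The three outer sides of $\mathcal R$ have total length $4\eta$ in the variable $\zeta$. On them, $|\Ex[z^{-K}]|\le e^{-3\Lambda}$, $\|G\|\le e^\Lambda$ and $|1-z|\ge\eta/2$. They contribute at most $(4/\pi)e^{-2\Lambda}$. The rest of $\Gamma$ lies on the unit circle, where $\|G\|\le1$ and $|1-z|\ge2|\theta|/\pi$. It contributes at most
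\[
\frac12\int_\eta^\infty e^{-3\Lambda\theta^2/\eta^2}\,\frac{d\theta}\theta\le\frac{e^{-3\Lambda}}{12\Lambda}.
\]
As $\Lambda\ge1$, the sum is less than $2e^{-2\Lambda}$.
\end{proof}

\subsection{Specification of the agent}
The agent adds a clock with basis $\ket0,\dots,\ket{4N}$, and works in $(\CC^{4N+1}\otimes\HH)\oplus\KK$. Let $\omega_j=\Pr(2N+Y\ge j)$, and define the clock state
\[
\ket\omega=\frac1{\sqrt{4N}}\sum_{j<4N}\omega_j\ket j+\omega_*\ket{4N},
\]
where $\omega_*\ge0$ makes it a unit vector. The agent proceeds as follows.
\begin{enumerate}
\item It prepares $N^{-1/2}\sum_{i<N}\ket i\ket{\mathbf 0}$, with empty loops.
\item For $j=0,\dots,4N-1$, it applies $\Sr$ to $(\ket j\otimes\HH)\oplus\KK$. Call the resulting state $\chi$.
\item It applies one step of amplitude amplification \cite{BHMT}, namely $(2\ket\chi\bra\chi-1)(1-2\Pi)$, where $\Pi$ projects onto $\ket\omega\otimes\HH$.
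\item It measures in the computational basis and outputs the history found in $\HH$. If the result lies in $\KK$, it outputs an arbitrary history.
\end{enumerate}
The reflection about $\chi$ uses step 2 once backwards and once forwards. The total cost is thus $24N$ oracle epochs.

By linearity, the vector at clock position $j<4N$ after step 2 is $o_j=N^{-1/2}\sum_{i=0}^{N-1}G_{j-i}$, and position $4N$ is empty. The same formula describes runs of any length, so $\sum_{j\ge0}\|o_j\|^2\le1$. Furthermore,
\[
\sum_{j\ge0}\omega_jo_j=\sqrt N\sum_{k\ge0}\Pr(K\ge k)\,G_k .
\]
Hoeffding's inequality gives $\omega_{2N+r}\le e^{-r^2/B}$ for $r\ge0$, and $N^2/B\ge120\Lambda$. Summing in blocks of length $N$,
\[
\sum_{j\ge4N}\omega_j^2\le N\sum_{m\ge2}e^{-2m^2N^2/B}\le Ne^{-4\Lambda},
\qquad\text{so}\qquad
\Big\|\sum_{j\ge4N}\omega_jo_j\Big\|\le\sqrt N\,e^{-2\Lambda}.
\]
Together with Lemma~\ref{l:filter}, this shows that $\Phi=\Pi\chi=\ket\omega\otimes(4N)^{-1/2}\sum_{j<4N}\omega_jo_j$ satisfies
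\[
\|2\Phi-\ket\omega\otimes\Psi\|\le3e^{-2\Lambda}.
\]
The state after step 3 is $2\Phi+(1-4\|\Phi\|^2)\chi$, and $|1-4\|\Phi\|^2|\le3\,|1-2\|\Phi\||\le9e^{-2\Lambda}$. Its distance from $\ket\omega\otimes\Psi$ is therefore at most $12e^{-2\Lambda}\le12e^{-2}\delta^2\le\delta$. We have proved the following.

\begin{theorem}\label{general}
Fix a classical agent with its seed, a predictor, $T\ge1$, $L\ge1$ and $0<\delta\le1/2$. There is a quantum circuit with $O(\sqrt{T(L+\ln(1/\delta))})$ oracle epochs which, in every $L$-predictable environment, prepares the history state $\Psi$, together with a fixed ancilla state, to within $\delta$ in norm.
\end{theorem}

The total variation distance between the results of measuring two unit vectors is at most their distance in norm. Theorem~\ref{main} now follows from Theorem~\ref{general} and Lemma~\ref{l:models} by averaging over the seed.

\section{Optimality}\label{s:lower}
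\begin{proof}[Proof of Theorem~\ref{lower}]
Put $\gamma=\sqrt{8\ell/T}\le1$, and choose $\theta\in(0,\pi/4]$ with $\sin2\theta=\gamma$. Then $\theta\le\gamma$. The environments are indexed by $y\in\{\pm1\}^\ell$. In each epoch, $E_y$ shows a uniformly random percept $i\in\{1,\dots,\ell\}$. The agent answers $\pi(i)\in\{\pm1\}$ and receives a reward $r\in\{0,1\}$ with mean $(1+\gamma y_i\pi(i))/2$. The oracle prepares the uniform superposition of percepts and then rotates the reward qubit by the angle $\pi/4+\theta y_i\pi(i)$. This realizes Eq.~(\ref{oracle}). The score of a plan is the fraction of $i$ with $\pi(i)=y_i$, which is an affine function of its expected reward.

The classical agent answers $+1$ for $T$ epochs. It then takes $\pi(i)$ to be the sign of the sum of $2r-1$ over the epochs with percept $i$. This sum has mean $y_iT\gamma/\ell$ and variance at most $T/\ell$. By Chebyshev's inequality, it vanishes or has the wrong sign with probability at most $\ell/(T\gamma^2)=1/8$.

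For the quantum bound we use the adversary method \cite{Ambainis}. Let $\chi_y$ be the purified state of a quantum agent in $E_y$, and let $y^i$ be $y$ with entry $i$ flipped. Consider $D=\Ex_{y,i}[1-\operatorname{Re}\ip{\chi_y}{\chi_{y^i}}]$ for uniform $y$ and $i$. Initially $D=0$, and unitaries that do not depend on $y$ leave it unchanged. Apart from such unitaries, an oracle epoch consists of the rotation or its inverse, possibly controlled. The rotations for $y$ and $y^i$ differ only on the range of the projector $\Pi_i$ onto percept $i$, and there by at most $2\theta$ in operator norm. One oracle epoch therefore increases $D$ by at most
\[
2\theta\,\Ex_{y,i}\big[\|\Pi_i\chi_y\|\,\|\Pi_i\chi_{y^i}\|\big]\le2\theta\,\Ex_{y,i}\|\Pi_i\chi_y\|^2\le2\theta/\ell .
\]
Two equally likely states $\chi,\chi'$ can be told apart with probability at most $\frac12+\frac12\sqrt{1-|\ip\chi{\chi'}|^2}$, and $1-|\ip\chi{\chi'}|^2\le2(1-\operatorname{Re}\ip\chi{\chi'})$. By concavity, the final expected score, averaged over $y$, is at most $\frac12+\frac12\sqrt{2D}$. A score of $3/4$ requires $D\ge1/8$, and hence $Q\ge\ell/(16\gamma)\ge\sqrt{T\ell}/46$.
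\end{proof}

With uniform weights these environments have $L_T(E_y)\le\ell$. Taking $\ell=\lfloor\min\{L,T/8\}\rfloor$ for $T\geq 8$ gives the lower bound $\Omega(\min\{T,\sqrt{TL}\})$ stated in the main text.

In Theorem~\ref{general} the dependence on $\delta$ is optimal as well. Consider the agent which tries $T$ plans with deterministic binary rewards, always guesses that there is no reward, and stops at the first one. By Lemma~\ref{l:guess}, every such environment is $1$-predictable. The history determines the OR of $T$ bits. Computing this with error $\delta\in[2^{-T},1/3]$ takes $\Omega(\sqrt{T\ln(1/\delta)})$ quantum queries \cite{BCWZ}.

\section{Generalizations and applications}\label{s:general}

\subsection{Deterministic environments}
Lemma~\ref{l:guess} and Theorem~\ref{general} give the bound $O(\sqrt{T(J+\ln(1/\delta))})$. In a deterministic environment, any function of the outcome has an oracle of the form (\ref{oracle}), obtained from two calls by computing and uncomputing. We may thus merge all unrewarded outcomes into one symbol and always guess that symbol. For an agent that learns only from rewards, as in \cite{HW}, $J$ is then the number of rewarded epochs. The choice $J=1$ and $T=|\mathcal A|^M$ gives the search step of \cite{DTB}.

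\subsection{Environments given as programs}
A reversible classical simulator with $k$ coin flips $\mathbf r$ prepares $2^{-k/2}\sum_{\mathbf r}\ket{\mathbf r}\ket{x(\pi,\mathbf r)}$, in which the coins remain entangled with the outcome. They need not be erased. If we regard $(\mathbf r,x)$ as the outcome and let $A$ ignore $\mathbf r$, then Eq.~(\ref{oracle}) holds. If the simulator is an unknown program of $\ell$ bits acting on given registers, Theorem~\ref{main} applies with $L=\ell$.

\subsection{Parametric families and Markov decision processes}
The squared Hellinger distance is at most the total variation distance. Suppose that $m$ models approximate every environment of interest to total variation distance $1/T$, uniformly over plans. Uniform weights then give $L_T(E)\le\ln m+1$. For parameters in $[0,1]^k$ and Lipschitz constant $C_0$ in the maximum norm, one can take $m\le(C_0T+1)^k$.

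\begin{corollary}
Consider Markov decision processes with horizon $M$, a fixed initial state, known rewards in $[0,1]$, and unknown transition probabilities that may depend on the step. For $0<\epsilon\le M$, the number of oracle epochs in Eq.~(\ref{mdp}) suffices to find, with probability at least $1-\delta$, a mixture of policies whose expected total reward is within $\epsilon$ of the optimum. The hidden factor is polylogarithmic in $|\mathcal S||\mathcal A|M/(\epsilon\delta)$.
\end{corollary}
\begin{proof}
Zhang, Chen, Lee and Du \cite{ZCLD} give a classical agent with the following guarantee. For every $T\ge1$, with probability at least $1-\delta/2$, its regret over $T$ episodes is at most $\sqrt{|\mathcal S||\mathcal A|M^3T}$ times a factor polylogarithmic in $|\mathcal S||\mathcal A|MT/\delta$. The uniform mixture of its $T$ policies is then $\epsilon$-optimal for some $T=\tilde O(|\mathcal S||\mathcal A|M^3/\epsilon^2)$.

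As models, take all processes whose transition probabilities are multiples of $1/(|\mathcal S|MT)$. Each transition distribution is within total variation distance $1/(MT)$ of one of this form. By coupling step by step, the trajectory distributions under any plan are within $1/T$. Hence $L=|\mathcal S|^2|\mathcal A|M\ln(|\mathcal S|MT+1)+1$ suffices. Now apply Theorem~\ref{main} with error $\delta/2$.
\end{proof}

\subsection{A bound in terms of acquired information}
\begin{theorem}
Let $E$ be drawn from a known prior. Let $I>0$ bound the mutual information, in nats, between $E$ and the plans and outcomes of $T$ epochs of $A$. Then $2\lceil4\sqrt{TI}/\delta^2\rceil$ oracle epochs suffice to reproduce the seed and history of $A$, with total variation error at most $\delta$ on average over $E$.
\end{theorem}
\begin{proof}
We may assume $\delta\le1$. We may also assume $I\le T$, since otherwise we simply run $A$. Let $q_h$ be the Bayesian forecast given the seed and $h$, chosen arbitrarily if $h$ has probability zero. Put $\alpha=\sqrt{I/T}$. Given the plans and outcomes, the seed carries no further information about $E$. The chain rule and the inequality $2d(p,q)\le D_{\rm KL}(p\|q)$ therefore give
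\[
\Ex\sum_{|h|<T}P(h)\,d(p_h,q_h)\le I/2,
\]
where the expectation is over $E$ and the seed. At $z=1$ we have $|c_h|^2=P(h)$, so Lemma~\ref{l:loop} yields $\Ex\|\mathbf v(1)\|^2\le\alpha T/2+3I/(8\alpha)\le\sqrt{TI}$.

We now run the transducer in the standard way \cite{BJY}. Take $N=\lceil4\sqrt{TI}/\delta^2\rceil$ clock positions, and apply $\Sr$ once at each. By Eq.~(\ref{global}), this maps $N^{-1/2}\big(\sum_{i<N}\ket i\ket{\mathbf 0}\oplus\mathbf v(1)\big)$ exactly to $N^{-1/2}\big(\sum_{i<N}\ket i\otimes\Psi\oplus\mathbf v(1)\big)$. Starting with empty loops instead, we obtain $N^{-1/2}\sum_{i<N}\ket i\otimes\Psi$ with error at most $2\|\mathbf v(1)\|/\sqrt N$. By Jensen's inequality, the mean of this error is at most $\delta$.
\end{proof}

\end{document}
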